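\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\mX}{{\mathfrak X}}
\newcommand{\mM}{{\mathfrak M}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Co}{{\mathcal C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\ba}{\backslash}
\newcommand{\ov}{\overline}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
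\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title[Absolute convergence of the spectral side]
{A short proof of the absolute convergence of the spectral side of the
Arthur trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Throughout, $G$ is a connected reductive group over $\Q$, and $G(\A)^1$ is
the subgroup of $G(\A)$ on which all rational characters have absolute value
one. Arthur's noninvariant trace formula equates a sum of geometric
distributions on $G(\A)^1$ with a sum $\sum_{\chi\in\mX}J_\chi$ indexed by
cuspidal data. Our subject is the convergence of the latter sum, the
\emph{spectral side}, after each $J_\chi$ has been written out in terms of
intertwining operators.

We recall this expression, referring to \S1 for the notation. For Levi
subgroups $M\subset L$, $P\in\cP(M)$ and $\lambda\in i\af_L^G$ put
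\[
\mM_L(P,\lambda)=\lim_{\Lambda\to0}\sum_{Q_1\in\cP(L)}
M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)\,\theta_{Q_1}^G(\Lambda)^{-1},
\]
where $\Lambda\in i\af_L$ and $Q\in\cP(M)$ is any group contained in $Q_1$.
According to \cite[Theorem 8.2]{A3}, the spectral side is a finite linear
combination, over $M$, $L$, $P$ and certain Weyl elements
$w\in W(\af_M,\af_M)$, of the expressions
\[
\sum_{\chi\in\mX}\sum_{\pi\in\Pi(M(\A)^1)}\int_{i\af_L^G}
\tr\bigl(\mM_L(P,\lambda)M_{P|P}(w,0)\rho_{\chi,\pi}(P,\lambda,f)\bigr)
\,d\lambda .
\]
It is called \emph{absolutely convergent} if these are finite when the trace
is replaced by the trace norm $\|\cdot\|_1$. We take $f$ in the space
$\Co^1(G(\A)^1)$ of integrable rapidly decreasing functions
\cite[\S1.3]{Mu4}. All we need to know about such an $f$ is that it is
bi-invariant under an open compact subgroup of $G(\A_f)$ and that its
Archimedean derivatives are integrable.

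M\"uller \cite[Theorem 0.1]{Mu4} proved absolute convergence under two
hypotheses on the derivatives of normalized local intertwining operators. The
group $\mathrm{GL}_n$ was treated in \cite{MS}. Finis, Lapid and M\"uller
\cite{FLM} then removed the hypotheses, and their method has recently been
carried over to the twisted case \cite{MWa}. These proofs split an
intertwining operator into a scalar normalizing factor and a product of local
operators. The scalar factor is estimated in \cite{Mu4}, by means of the
study of residual intertwining operators in \cite{Mu3} and of harmonic
analysis on real and $p$-adic groups. To this, \cite{FLM} adds bounds for the
degrees of the local operators and the combinatorial theory of \cite{FL}.

We give a direct proof in which the intertwining operators are never
normalized. Let $\Delta$ be the Laplace operator of \S1.3.

\begin{theo}\label{main}
For each open compact subgroup $K_f$ of $G(\A_f)$ there are $k\in\N$ and
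$C>0$ such that
\begin{equation}\label{0.1}
\begin{split}
\sum_{\chi\in\mX}\sum_{\pi\in\Pi(M(\A)^1)}\int_{i\af_L^G}
\bigl\|\mM_L(P,\lambda)M_{P|P}(w,0)&\rho_{\chi,\pi}(P,\lambda,f)\bigr\|_1
\,d\lambda\\
&\le C\,\|\Delta^k*f\|_{L^1}
\end{split}
\end{equation}
for all $M\subset L$, $P\in\cP(M)$, $w\in W(\af_M,\af_M)$ and all
$K_f$-bi-invariant $f\in\Co^1(G(\A)^1)$. In particular, the spectral side is
absolutely convergent for every $f\in\Co^1(G(\A)^1)$.
\end{theo}

This is the conclusion of Theorems 0.1 and 0.2 of \cite{Mu4}, without their
hypotheses. In this form the statement is due to \cite{FLM}; only the proof is
new. We use standard facts about Eisenstein series and Arthur's truncation,
which are stated where they are needed, and the trace class theorem
\cite{Mu2}, \cite{Ji}. The last is equivalent to the convergence of the term
$M=G$ and is an input of \cite{Mu4} and \cite{FLM} as well. No result of
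\cite{Mu3}, \cite{Mu4}, \cite{FL} or \cite{FLM} is used.

The proof has three steps. The first concerns rank one operators on cusp
forms. The Maass--Selberg relation shows that, on a large disc, such an
operator is a quotient of a holomorphic function by a polynomial, both of
controlled size. The use of this relation to bound a winding number goes back
to Selberg. For its role in the trace class problem see \cite{Mu1} and
\cite{L3}.

The second step is the main point. A discrete automorphic representation
$\pi$ is a subquotient of a representation induced from cuspidal data. The
inner product of $\pi$ is not inherited from the induced representation, so
norms of operators on the two cannot be compared directly. Eigenvalues,
however, pass to subquotients, and $\|M_{Q|P}(\lambda)\|^2$ is an eigenvalue
of $M_{P|Q}(-\ov\lambda)M_{Q|P}(\lambda)$. Hence the cuspidal estimate
carries over at once to the whole discrete spectrum. This observation replaces
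the reduction to cuspidal data in \cite{Mu3} and makes the local theory
unnecessary. Jensen's formula then bounds the variation of the operator along
the imaginary axis. Here we adapt an idea of \cite{FLM}, where the variation
of a bounded rational function is estimated by its degree.

The third step expresses $\mM_L(P,\lambda)$ through first derivatives of rank
one operators in independent directions. That this is possible, and that it
generalizes volume formulas for polytopes, was discovered by Finis and Lapid
\cite{FL}. We obtain what we need by taking the divergence of an elementary
identity. The final summation, by means of powers of $\Delta$, follows
\cite{Mu4}.

Notation and background are fixed in \S1, and \S2 contains two lemmas from
function theory. The three steps occupy \S\S3, 4 and 5. Theorem \ref{main} is
deduced in \S6.

\section{Preliminaries}

\subsection{}
We use Arthur's notation and measures \cite{A2}, \cite{A3}. Fix a minimal
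Levi subgroup $M_0$ and a maximal compact subgroup $K=\prod_vK_v$ of $G(\A)$
admissible relative to $M_0$. Levi and parabolic subgroups are defined over
$\Q$ and contain $M_0$. The set of parabolic subgroups containing $M$ is
$\cF(M)$, and $\cP(M)$ consists of those with Levi component $M$. For
$P\in\cP(M)$ and $R$ parabolic in $M$, the group $P(R)$ is $RN_P$.

The trace form of a faithful rational representation of $G$ is an invariant
form on its Lie algebra. It restricts to an inner product
$\langle\cdot,\cdot\rangle$ on $\af_0$, which we extend bilinearly and use to
identify each $\af_M$ with its dual. For $Q\subset S$ let $\af_Q^S$ be the
orthogonal complement of $\af_S$ in $\af_Q$. Let $\Delta_Q^S$ be the set of
simple roots of $Q\cap M_S$, and put
\[
\theta_Q^S(\Lambda)=
\vol\bigl(\af_Q^S/\Z(\alpha^\vee:\alpha\in\Delta_Q^S)\bigr)^{-1}
\prod_{\alpha\in\Delta_Q^S}\langle\Lambda,\alpha^\vee\rangle .
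\]
For a root $\beta$ of $A_M$ we write $e_\beta=\beta/\|\beta\|$.

Shrinking $K_f$, we assume that it is a normal subgroup of
$\prod_{p<\infty}K_p$. When $G$ is replaced by a Levi subgroup, $K$ and $K_f$
are intersected with it. Constants $c$, $C$ depend only on $G$, $K_f$ and the
choices just made. For $\nu\ge2$, the symbol $\nu^{O(1)}$ stands for a
quantity bounded by $\nu^c$.

\subsection{}
For $P\in\cP(M)$ let $\cA^2(P)$ be the space of square integrable automorphic
forms on $N_P(\A)M(\Q)A_M(\R)^0\ba G(\A)$. Its completion carries the induced
representations $\rho(P,\lambda)$. It is the orthogonal sum of the
$\pi$-isotypical parts $\cA^2_\pi(P)$, $\pi\in\Pi(M(\A)^1)$, and more finely
of subspaces $\cA^2_{\chi,\pi}(P)$, $\chi\in\mX$. The representation on the
completion of $\cA^2_{\chi,\pi}(P)$ is $\rho_{\chi,\pi}(P,\lambda)$. A
subscript $K_f,\tau$ denotes the $K_f$-invariant vectors of $K_\infty$-type
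$\tau$.

The intertwining operators $M_{Q|P}(w,\lambda)$ are meromorphic in $\lambda$,
and holomorphic and unitary for imaginary $\lambda$. For $P,P',Q\in\cP(M)$,
the operators $M_{Q|P}(\lambda)=M_{Q|P}(1,\lambda)$ satisfy
\begin{equation}\label{1.1}
M_{Q|P}(\lambda)=M_{Q|P'}(\lambda)M_{P'|P}(\lambda),\qquad
M_{Q|P}(\lambda)^*=M_{P|Q}(-\ov\lambda)
\end{equation}
(see \cite{L1}, \cite[\S1]{A3}). If $\beta$ is the only reduced root of $P$
which is not a root of $Q$, the two groups are \emph{adjacent along} $\beta$,
and $M_{Q|P}(\lambda)$ depends only on $\langle\lambda,e_\beta\rangle$. In
general, $M_{Q|P}(\lambda)$ is a product of such \emph{rank one operators},
one for each reduced root of $P$ which is not a root of $Q$.

Suppose that $P,Q\subset S$. For $k\in K$ and $m\in M_S(\A)$ put
$\phi_k(m)=\phi(mk)$. Then
\begin{equation}\label{1.2}
\|\phi\|^2=\int_K\|\phi_k\|^2\,dk,\qquad
(M_{Q|P}(\lambda)\phi)_k=M_{Q\cap M_S|P\cap M_S}(\lambda)\phi_k .
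\end{equation}
Finally, $\cA^2_\pi(P)$ is a finite multiple of the space $\cH_P(\pi)$ of
$K$-finite vectors in the representation induced from $\pi$. On it
$M_{Q|P}(\lambda)$ acts as $J_{Q|P}(\pi,\lambda)\otimes\Id$, where
$J_{Q|P}(\pi,\lambda)$ is the continuation of the usual intertwining integral
over $(N_Q\cap N_{\ov P})(\A)$.

\subsection{}
Let $\gf=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition of the Lie
algebra of $G(\R)\cap G(\A)^1$. Put $\Delta=1-\sum X_i^2$, where $X_i$ runs
over the union of orthonormal bases of $\mathfrak k$ and $\mathfrak p$. In
terms of Casimir operators, $\Delta=1-\Omega+2\Omega_K$ with $\Omega_K\ge0$.
Nelson's inequality \cite[\S6]{Ne} says that for each
$X\in\mathcal U(\gf_\C)$ there are $k$ and $C_X$ with
\begin{equation}\label{1.3}
\|Xv\|\le C_X\|\Delta^kv\|
\end{equation}
for every smooth vector $v$ of every unitary representation.

Put $D_P=\rho(P,0,\Delta)$, and let $\lambda_\pi$, $\lambda_\tau$ denote
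Casimir eigenvalues. For $\lambda\in\af^G_{M,\C}$, the standard computation of
the Casimir operator in an induced representation gives
\begin{equation}\label{1.4}
\begin{split}
\rho(P,\lambda,\Delta)&=D_P-\langle\lambda,\lambda\rangle,\\
D_P&=1+\|\rho_P\|^2-\lambda_\pi+2\lambda_\tau
\quad\text{on }\cA^2_\pi(P)_{K_f,\tau}.
\end{split}
\end{equation}
Since $\rho(P,0)$ is unitary, we have $D_P\ge1+\lambda_\tau$ on this space.

\subsection{}
Let $V_\nu(P)$ be the span of the $K_f$-invariant eigenvectors of $D_P$ in
$\cA^2(P)$ with eigenvalue at most $\nu$. Let $V^0_\nu(P)$ be its cuspidal
part. By \eqref{1.4}, all intertwining operators respect these spaces. We
write $\|A\|_\nu$ for the norm of the restriction of an operator $A$ to
$V_\nu(P)$.

If $P\subset S$ and $\phi\in V_\nu(P)$, then $\phi_k\in V_\nu(P\cap M_S)$.
Indeed, in \eqref{1.4} the number $\lambda_\pi$ is unchanged,
$\|\rho_{P\cap M_S}\|\le\|\rho_P\|$, and restriction of $\tau$ to a subgroup
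does not increase the Casimir eigenvalue.

We use the trace class theorem (\cite[Corollary 0.3]{Mu2}; see also
\cite{Ji}) in the following form: \emph{for any connected reductive group and
any fixed level, $\dim V_\nu(G)\le\nu^{O(1)}$.} It implies
\begin{equation}\label{1.5}
\dim V_\nu(P)\le\nu^{O(1)} .
\end{equation}
To see this, take $S=P$ above. The map $\phi\mapsto(k\mapsto\phi_k)$ embeds
$V_\nu(P)$ in the tensor product of the space $V_\nu(M)$, formed for the group
$M$, with the span of the matrix coefficients of those representations of
$K/K_f$ whose Casimir eigenvalue is at most $\nu$. That span has dimension
$\nu^{O(1)}$.

\subsection{}
Let $\Lambda^T$ be Arthur's truncation operator, for a fixed sufficiently
regular $T$. It maps $K_f$-invariant functions of uniform moderate growth
continuously to rapidly decreasing functions \cite[Lemma 1.4]{A1}. By
Sobolev's inequality, the $K_f$-invariant smooth vectors $\varphi$ of
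$L^2(G(\Q)\ba G(\A)^1)$ are of uniform moderate growth, with bounds given by
$L^2$-norms of derivatives. Together with \eqref{1.3}, this yields $k$ and $C$
such that
\begin{equation}\label{1.6}
\sup_x|\Lambda^T\varphi(x)|\le C\|\Delta^k\varphi\|_{L^2}
\end{equation}
for all such $\varphi$.

\section{Meromorphic functions of bounded size}

Let $F$ be a meromorphic function on $\C$ whose values are linear maps between
two finite-dimensional Hilbert spaces. We say that $F$ has \emph{size at most
$N$ on $|s|\le r$} if there is a monic polynomial $p$ such that
\[
\deg p\le N,\qquad |p(s)|\le e^N,\qquad \|p(s)F(s)\|\le e^N\qquad(|s|\le r).
\]
For a scalar function $h$ put $h^*(s)=\ov{h(-\ov s)}$. The following rules
are immediate. Suppose that $F_1$ and $F_2$ have sizes at most $N_1$ and
$N_2$ on $|s|\le r$, with polynomials $p_1$ and $p_2$.
\begin{enumerate}
\item[(S1)] If $\|F(s)\|\le\|F_1(s)\|\,\|F_2(s)\|$, then $F$ has size at most
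$N_1+N_2$ on $|s|\le r$. (Take $p=p_1p_2$.)
\item[(S2)] The same is true if
$\|F(s)\|^2\le\|F_1(s)\|\,\|F_2(-\ov s)\|$. (Take $p=\pm p_1p_2^*$.)
\item[(S3)] If $a\ne0$ and $|a|r'+|b|\le r$, then $F_1(as+b)$ has size at most
$N_1(1+|\log|a||)$ on $|s|\le r'$.
\end{enumerate}

\begin{lem}\label{l2.1}
Let $g$ be a scalar meromorphic function on $\C$ with $|g|\le1$ on
$\Re s\ge0$ and $|g|=1$ on $i\R$. Let $r\ge1$ and
\[
I=-\int_{-2r}^{2r}\frac{g'}{g}(it)\,dt .
\]
Then $g$ has size at most $(4+\log3r)I$ on $|s|\le r$.
\end{lem}

\begin{proof}
An inner function of the half-plane which is analytic on the boundary is the
product of $e^{-as}$, $a\ge0$, and a Blaschke product \cite[Chapter II]{Ga}.
Thus, with $\eta$ running over the zeros of $g$,
\[
|g(s)|=|e^{-as}|\prod_\eta\Bigl|\frac{s-\eta}{s+\ov\eta}\Bigr|,\qquad
I=4ar+\sum_\eta I_\eta,\qquad
I_\eta=\int_{-2r}^{2r}\frac{2\Re\eta}{|it-\eta|^2}\,dt .
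\]
The number $I_\eta$ is twice the angle which $[-2ir,2ir]$ subtends at $\eta$.
So $I_\eta\ge\pi$ if $|\eta|\le2r$, and the polynomial
$p(s)=\prod_{|\eta|\le2r}(s+\ov\eta)$ has degree at most $I$. If $|\eta|>2r$,
then $I_\eta\ge2r\Re\eta/|\eta|^2$, and for $|s|\le r$ we get
\[
\log\Bigl|\frac{s-\eta}{s+\ov\eta}\Bigr|
=\frac12\log\Bigl(1-\frac{4\Re s\,\Re\eta}{|s+\ov\eta|^2}\Bigr)
\le\frac{8r\Re\eta}{|\eta|^2}\le4I_\eta .
\]
Hence $|p|\le(3r)^I$ and $|pg|\le(3r)^Ie^{4I}$ on $|s|\le r$.
\end{proof}

\begin{lem}\label{l2.2}
Let $r\ge2$. Suppose that $F$ takes values in the $d\times d$ matrices, is
unitary on $i\R$, and has size at most $N$ on $|s|\le5r$. Then
\[
\int_{-r}^r\|F'(it)\|\,dt\le2d^2(6N+5).
\]
\end{lem}

\begin{proof}
Let $h$ be an entry of $F$ or of $iF$, and put
$u(t)=\Re h(it)\in[-1,1]$. It is enough to bound the variation of $u$ on
$[-r,r]$ by $6N+5$. This variation equals $\int_{-1}^1n(y)\,dy$, where $n(y)$
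is the number of solutions of $u(t)=y$ in $[-r,r]$.

Let $p$ be the polynomial in the definition of size. There is $t_0\in[-2,2]$
with $|p(it_0)|\ge1$, as one sees by applying the maximum principle to
$z^{\deg p}p(iz+i/z)$ on $|z|\le1$. For $|y|\le1$ the function
\[
H_y=pp^*\cdot(h+h^*-2y)
\]
is holomorphic and bounded by $4e^{2N}$ on $|s|\le5r$. Moreover
$H_y(it)=2|p(it)|^2(u(t)-y)$. Jensen's formula for the discs of radii $2r$
and $4r$ about $it_0$ gives
\[
n(y)\log2\le\log\frac{2e^{2N}}{|u(t_0)-y|}.
\]
Integrating over $y$, we obtain
$\int_{-1}^1 n(y)\,dy\le2+(4N+2)/\log2\le6N+5$.
\end{proof}

\section{Cuspidal intertwining operators}

\begin{prop}\label{p3.1}
Let $P,Q\in\cP(M)$ be adjacent along $\beta$. The restriction of
$M_{Q|P}(se_\beta)$ to $V_\nu^0(P)$ has size $\nu^{O(1)}$ on $|s|\le\nu$.
\end{prop}

The proof takes up this section. By \eqref{1.2} and \S1.4, we may replace $G$
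by the Levi component of the group generated by $P$ and $Q$. Then $P$ is
maximal and $Q=\ov P$.

\subsection{}
Choose a minimal parabolic subgroup in $P$, let $w_0$ be the longest Weyl
element, and let $P'=w_0\ov Pw_0^{-1}$. The standard parabolic subgroups
associated to $P$ are $P$ and $P'$, which may coincide. Let $e_P$, $e_{P'}$
be the unit vectors along their simple roots, and put
\[
V=\bigoplus_{P_1\in\{P,P'\}}V_\nu^0(P_1),\qquad d=\dim V\le\nu^{O(1)}.
\]
For $\phi\in V$ let $E(\phi,s)$ be the sum of the Eisenstein series
$E(\phi_{P_1},se_{P_1})$. Let $\Phi(s)$ be the endomorphism of $V$ which is
$M(w_0,se_{P_1})$ on $V^0_\nu(P_1)$. We have
$M_{P'|P}(w_0,\lambda)=M_{P'|\ov P}(w_0,\lambda)M_{\ov P|P}(\lambda)$. The
first factor on the right involves no integration, and is a unitary operator
times $e^{\langle\lambda,H\rangle}$ for a fixed $H\in\af_0$. By (S1) it
therefore suffices to bound the size of $\Phi$.

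The defining integral shows that, for fixed $\nu$,
$\|\Phi(s)\|=O(e^{c\Re s})$ in a half-plane $\Re s\ge c$. Fix a sufficiently
regular $T$ with $-w_0T=T$, so large that
$\ell=\langle e_P,T\rangle=\langle e_{P'},T\rangle$ exceeds $c$. Put
\[
U(s)=e^{-2\ell s}\Phi(s).
\]
Then $U(s)U(-s)=\Id$, and $U$ is unitary on $i\R$ and bounded on
$\Re s\ge c$. We need three classical facts about cuspidal Eisenstein series
of rank one \cite{L1}.
\begin{enumerate}
\item[(E1)] In $\Re s\ge0$, the functions $E$ and $\Phi$ have the same poles
$s_1,\dots,s_n$. These are simple and lie in $(0,c]$, and the residues of $E$
are square integrable \cite[IV.3.11]{MW}.
\item[(E2)] For $h\in C_c^\infty((0,\infty),V)$, the wave packet
$E_h=\int_0^\infty E(h(t),it)\,dt$ satisfies
$\|E_h\|_{L^2}\le C\|h\|_{L^2}$. This is part of the Plancherel formula.
\item[(E3)] (Maass--Selberg relation \cite[\S4]{A1}.) For $s=u+it$ with $u>0$
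and $t\ne0$,
\[
e^{-2\ell u}\|\Lambda^TE(\phi,s)\|^2
=\frac{\|\phi\|^2-\|U(s)\phi\|^2}{2u}-\frac{\Im(U(s)\phi,\phi)}{t}.
\]
\end{enumerate}

By \eqref{1.4}, the residues of $E$ at $s_j$ belong to $V_\nu(G)$. Nonzero
residues at distinct poles have distinct exponents along $P$ or $P'$, so they
are linearly independent. Hence $n\le\nu^{O(1)}$. Put
\[
b(s)=\prod_{j=1}^n\frac{s-s_j}{s+s_j},\qquad \Theta(s)=b(s)U(s),\qquad
g(s)=\det\Theta(s).
\]
The left side of (E3) is nonnegative, so $\|U(s)\|\le1+2u/|t|$. Thus $\Theta$
is holomorphic and bounded on $\Re s\ge0$. As it is unitary on the boundary,
the Phragm\'en--Lindel\"of principle gives $\|\Theta(s)\|\le1$ for
$\Re s\ge0$. For $\Re s\le0$, all singular values of $\Theta(-s)$ are at most
one, and hence
$\|\Theta(s)\|=\|\Theta(-s)^{-1}\|\le|g(-s)|^{-1}=|g(s)|$. We conclude that
\begin{equation}\label{3.1}
\|\Theta(s)\|\le\max(1,|g(s)|),\qquad s\in\C .
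\end{equation}

\subsection{}
It remains to estimate the winding of $g$.

\begin{lem}\label{l3.2}
We have $-\int_{-2\nu}^{2\nu}(g'/g)(it)\,dt\le\nu^{O(1)}$.
\end{lem}

\begin{proof}
Let $h$ be as in (E2), with support in $(0,2\nu)$. By \eqref{1.4},
$\Delta^kE_h$ is the wave packet attached to a function of norm at most
$(\nu+4\nu^2)^k\|h\|_{L^2}$. So \eqref{1.6} and (E2) give, for every $x$,
\[
\Bigl|\int_0^{2\nu}\Lambda^TE(x,h(t),it)\,dt\Bigr|
\le\nu^{O(1)}\|h\|_{L^2}.
\]
By duality, $\int_0^{2\nu}\sum_j|\Lambda^TE(x,\phi_j,it)|^2dt\le\nu^{O(1)}$
for an orthonormal basis $\phi_1,\dots,\phi_d$ of $V$. We integrate over
$G(\Q)\ba G(\A)^1$, which has finite volume, and get
\begin{equation}\label{3.2}
\int_0^{2\nu}\sum_{j=1}^d\|\Lambda^TE(\phi_j,it)\|^2\,dt\le\nu^{O(1)}.
\end{equation}
The integrand does not depend on the basis, so the basis may vary with $t$.

By Rellich's theorem \cite[Chapter II, \S6]{Ka}, the analytic unitary family
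$U(it)$ has an orthonormal basis of eigenvectors $\phi_j(t)$ with eigenvalues
$e^{-i\omega_j(t)}$, where $\phi_j$ and $\omega_j$ are real analytic in $t$.
Differentiating the eigenvalue equation gives
$(U'(it)\phi_j,U(it)\phi_j)=-\omega_j'$. Letting $u\to0$ in (E3), we find
\[
\varepsilon_j(t):=\|\Lambda^TE(\phi_j(t),it)\|^2
=\omega_j'(t)+\frac{\sin\omega_j(t)}{t}.
\]
Write $\sin^+=\max(\sin,0)$. For $t>0$ it follows that
$\omega_j'\sin^+\omega_j\le\varepsilon_j$. Since
$\int_x^y\sin^+$ differs from $(y-x)/\pi$ by at most $2$, we obtain
\[
\omega_j(2\nu)-\omega_j(0)\le\pi\int_0^{2\nu}\varepsilon_j(t)\,dt+2\pi .
\]
Finally,
\[
-\frac{g'}{g}(it)=d\sum_{j=1}^n\frac{2s_j}{s_j^2+t^2}
+\sum_{j=1}^d\omega_j'(t),
\]
and this is an even function of $t$ because $g(s)g(-s)=1$. The integral in the
lemma is therefore at most
$2\pi dn+4\pi d+2\pi\sum_j\int_0^{2\nu}\varepsilon_j\,dt$, and \eqref{3.2}
applies.
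\end{proof}

By Lemmas \ref{l2.1} and \ref{l3.2}, $g$ has size $\nu^{O(1)}$ on
$|s|\le\nu$. By \eqref{3.1}, so does $\Theta$. The same is clear for
$e^{2\ell s}$ and $b(s)^{-1}$. As $\Phi(s)=e^{2\ell s}b(s)^{-1}\Theta(s)$,
Proposition \ref{p3.1} follows from (S1).

\section{Residual intertwining operators}

We now pass from cusp forms to the whole discrete spectrum.

\begin{theo}\label{th4.1}
Let $P,Q\in\cP(M)$ be adjacent along $\beta$. Then
\[
\int_{-\nu}^{\nu}\Bigl\|\frac{d}{dt}M_{Q|P}(ite_\beta)\Bigr\|_\nu\,dt
\le\nu^{O(1)}.
\]
\end{theo}

\begin{proof}
The space $V_\nu(P)$ is the orthogonal sum of at most $\nu^{O(1)}$ nonzero
spaces $\cA^2_\pi(P)_{K_f,\tau}$, each of dimension $\nu^{O(1)}$. Fix one of
them, and let $F(s)$ be the restriction of $J_{Q|P}(\pi,se_\beta)$ to
$\cH_P(\pi)_{K_f,\tau}$. By Lemma \ref{l2.2}, it is enough to show that $F$
has size $\nu^{O(1)}$ on $|s|\le5\nu$, uniformly in $\pi$ and $\tau$.

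Every automorphic representation is a subquotient of a representation induced
from cuspidal data \cite[Proposition 2]{L2}. Thus $\pi$ is a subquotient of
$I_R^M(\sigma_\mu)$. Here $R$ is a parabolic subgroup of $M$, possibly $M$
itself, $\sigma$ is a unitary cuspidal representation of $M_R(\A)$ trivial on
$A_R(\R)^0$, and $\mu\in\af^M_{R,\C}$. By induction in stages, $\rho_\pi(P,0)$
is a multiple of a subquotient of $I^G_{P(R)}(\sigma_\mu)$.

The parameter $\mu$ satisfies $\|\mu\|\le\nu^{O(1)}$. Indeed, the unitary
representation $\rho_\pi(P,0)$ contains an eigenvector of $\Delta$ with
eigenvalue at most $\nu$. By \eqref{1.3}, a fixed set of generators of the
center of $\mathcal U(\gf_\C)$ acts on it by scalars of modulus $\nu^{O(1)}$.
Its infinitesimal character therefore has norm $\nu^{O(1)}$, and $\mu$ is the
restriction to $\af_R$ of a representative of this character. Furthermore, by
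\eqref{1.4}, $D_{P(R)}$ acts on $\cH_{P(R)}(\sigma)_{K_f,\tau}$ by a scalar
which is at most $\nu+\|\mu\|^2$. So we can choose $\nu'\le\nu^{O(1)}$ with
$\nu'\ge5\nu+\|\mu\|$ such that this space embeds in $V^0_{\nu'}(P(R))$.
Consider
\begin{align*}
F_1(s)&=M_{Q(R)|P(R)}(\mu+se_\beta)\quad\text{on }V^0_{\nu'}(P(R)),\\
F_2(s)&=M_{P(R)|Q(R)}(\mu+se_\beta)\quad\text{on }V^0_{\nu'}(Q(R)).
\end{align*}
The roots $\gamma$ of $P(R)$ which are not roots of $Q(R)$ restrict on
$\af_M$ to positive multiples of $\beta$. Hence $F_1$ and $F_2$ are products
of a bounded number of cuspidal rank one operators, evaluated at the points
$\pm(\langle e_\beta,e_\gamma\rangle s+\langle\mu,e_\gamma\rangle)$, where
$0<\langle e_\beta,e_\gamma\rangle\le1$. By Proposition \ref{p3.1}, (S3) and
(S1), both have size $\nu^{O(1)}$ on $|s|\le5\nu$.

Now $\cH_P(\pi)_{K_f,\tau}$ is a subquotient of
$\cH_{P(R)}(\sigma)_{K_f,\tau}$, and likewise for $Q$. On these subquotients
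$F_1(s)$ induces $J_{Q|P}(\pi,se_\beta)$. For $\Re s$ large, this holds
because both operators are given by the integral over the same group
\[
N_{Q(R)}\cap N_{\ov{P(R)}}=N_Q\cap N_{\ov P}.
\]
On $K$-finite vectors, the entries of that integral are integrals of
$(K\cap M(\A))$-finite matrix coefficients of the inducing representation, and
such coefficients are compatible with passage to subquotients. For general $s$
it follows by analytic continuation. In the same way, $F_2(s)$ induces
$J_{P|Q}(\pi,se_\beta)$.

By \eqref{1.1}, the number $\|F(s)\|^2$ is an eigenvalue of
\[
F(s)^*F(s)=J_{P|Q}(\pi,-\ov se_\beta)\,J_{Q|P}(\pi,se_\beta).
\]
This operator is induced on a subquotient by $F_2(-\ov s)F_1(s)$. So
$\|F(s)\|^2$ is also an eigenvalue of $F_2(-\ov s)F_1(s)$, and we get
\[
\|F(s)\|^2\le\|F_1(s)\|\,\|F_2(-\ov s)\|
\]
outside a discrete set. Rule (S2) completes the proof.
\end{proof}

\section{Logarithmic derivatives in higher rank}

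Fix $M\subset L$ and $\lambda\in i\af_L$. For $S\in\cF(L)$, $P\in\cP(M)$ with
$P\subset S$, and $\Lambda\in i\af_L$, put
\[
\mM_L^S(P,\lambda,\Lambda)=\sum_{Q_1\in\cP(L),\,Q_1\subset S}
M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)\,\theta^S_{Q_1}(\Lambda)^{-1}.
\]
The summand does not depend on the choice of $Q\in\cP(M)$ with
$Q\subset Q_1$. The numerators form an $(M_S,L)$-family, so the sum extends
to a smooth function of $\Lambda$ \cite[Lemma 6.2]{A2}. It is invariant under
translation of $\Lambda$ by $i\af_S$. Let $\mM_L^S(P,\lambda)$ be its value
at $\Lambda=0$. Then $\mM_L^G(P,\lambda)=\mM_L(P,\lambda)$, while
$\mM^S_L(P,\lambda)=\Id$ for $S\in\cP(L)$.

We write $S'\prec S$ if $S'\in\cF(L)$ is contained in $S$ and
$\dim\af_{S'}^S=1$. In that case let $n_{S'}\in\af_{S'}^S$ be the unit vector
which is positive for $S'$, and choose $P_{S'}\in\cP(M)$ contained in $S'$.
For $e\in\af_L$ let $\partial_e$ be the derivative in the direction $e$,
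that is, $\partial_eh(\Lambda)=-i\frac{d}{dt}h(\Lambda+ite)|_{t=0}$.

\begin{lem}\label{l5.1}
We have
\[
\dim(\af_L^S)\,\mM_L^S(P,\lambda)=\sum_{S'\prec S}
M_{P_{S'}|P}(\lambda)^{-1}\,\mM_L^{S'}(P_{S'},\lambda)\,
\partial_{n_{S'}}M_{P_{S'}|P}(\lambda).
\]
\end{lem}

\begin{proof}
Let $\Lambda\in i\af_L^S$ and $Q_1\subset S$. Write
$\Lambda=\sum\langle\Lambda,\alpha^\vee\rangle\varpi_\alpha$, where
$\{\varpi_\alpha\}$ is the basis dual to
$\{\alpha^\vee:\alpha\in\Delta^S_{Q_1}\}$. Deleting $\alpha$ from
$\Delta^S_{Q_1}$ gives a group $S'$ with $Q_1\subset S'\prec S$, and
$n_{S'}=\varpi_\alpha/\|\varpi_\alpha\|$. The distance of $\alpha^\vee$ from
the span of the other coroots is $1/\|\varpi_\alpha\|$. So deleting $\alpha$
multiplies the volume in the definition of $\theta^S_{Q_1}$ by
$\|\varpi_\alpha\|$. Hence
\[
\theta^S_{Q_1}(\Lambda)^{-1}\Lambda
=\sum_{Q_1\subset S'\prec S}\theta_{Q_1}^{S'}(\Lambda)^{-1}n_{S'} .
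\]
Tensor this with $M_{Q|P}(\lambda)^{-1}M_{Q|P}(\lambda+\Lambda)$, sum over
$Q_1$, and use $M_{Q|P}=M_{Q|P_{S'}}M_{P_{S'}|P}$. The result is
\[
\begin{split}
\Lambda&\otimes\mM_L^S(P,\lambda,\Lambda)\\
&=\sum_{S'\prec S}n_{S'}\otimes M_{P_{S'}|P}(\lambda)^{-1}
\mM_L^{S'}(P_{S'},\lambda,\Lambda)M_{P_{S'}|P}(\lambda+\Lambda),
\end{split}
\]
an identity of smooth vector fields on $i\af_L^S$ with operator coefficients.
Take the divergence at $\Lambda=0$. The left side gives
$\dim(\af_L^S)\mM_L^S(P,\lambda)$. On the right, the term belonging to $S'$
is differentiated along $n_{S'}\in\af_{S'}$, and its middle factor is
constant in that direction.
\end{proof}

\begin{prop}\label{p5.2}
For every $P\in\cP(M)$,
\[
\int_{\lambda\in i\af_L^G,\ \|\lambda\|\le\nu}\|\mM_L(P,\lambda)\|_\nu\,
d\lambda\le\nu^{O(1)}.
\]
\end{prop}

\begin{proof}
Let $\delta(t)$ be the sum of the integrands in Theorem \ref{th4.1} over all
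adjacent pairs in $\cP(M)$, and put
$\delta_\beta(\lambda)=\delta(-i\langle\lambda,e_\beta\rangle)$. Factor
$M_{P_{S'}|P}(\lambda)$ into rank one operators. These are unitary, so the
product rule gives
\[
\|\partial_{n_{S'}}M_{P_{S'}|P}(\lambda)\|_\nu\le\sum_\beta\delta_\beta(\lambda),
\]
where $\beta$ runs over the reduced roots of $(M_S,A_M)$ with
$\langle n_{S'},\beta\rangle\ne0$. The projection of such a root to $\af_L$
lies in $\af_L^S$ but not in $\af_L^{S'}$. Lemma \ref{l5.1} and induction on
$\dim\af_L^S$ now show that
\[
\|\mM_L^S(P,\lambda)\|_\nu\le C\sum_B\prod_{\beta\in B}\delta_\beta(\lambda),
\]
where $B$ runs over the sets of reduced roots of $(M_S,A_M)$ which project
bijectively onto a basis of $\af_L^S$. Take $S=G$. For each $B$, the numbers
$-i\langle\lambda,e_\beta\rangle$, $\beta\in B$, are linear coordinates on
$i\af_L^G$, and they are bounded by $\|\lambda\|$. The integral of the
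corresponding product over $\|\lambda\|\le\nu$ is thus at most
$C(\int_{-\nu}^\nu\delta(t)\,dt)^{|B|}$. This is $\nu^{O(1)}$ by Theorem
\ref{th4.1}.
\end{proof}

\section{Absolute convergence of the spectral side}

\noindent{\it Proof of Theorem \ref{main}.}
For $n\ge1$ let $\Pi_n$ be the orthogonal projection onto
$V_n(P)\ominus V_{n-1}(P)$. Since $D_P\ge1$, the sum of the $\Pi_n$ is the
projection onto the $K_f$-invariant vectors, and these contain the image of
$\rho(P,\lambda,f)$. Each $\Pi_n$ respects the decomposition according to
$(\chi,\pi)$.

Let $m\ge1$ be an integer, let $m-1\le\|\lambda\|<m$, and put $\nu=n+m$. On
the image of $\Pi_n$, \eqref{1.4} gives
\[
\rho(P,\lambda,\Delta)=D_P+\|\lambda\|^2\ge n/2+(m-1)^2\ge\nu/4 .
\]
The representation $\rho(P,\lambda)$ is unitary, and
$\rho(P,\lambda,\Delta)^k\rho(P,\lambda,f)=\rho(P,\lambda,\Delta^k*f)$.
Therefore
\[
\|\Pi_n\rho(P,\lambda,f)\|\le(4/\nu)^k\|\Delta^k*f\|_{L^1}.
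\]
The operator $M_{P|P}(w,0)$ is unitary and preserves $V_\nu(P)$. The trace
norm of an operator is at most its rank times its norm, so
\[
\begin{split}
\sum_{\chi,\pi}\bigl\|\mM_L(P,\lambda)&M_{P|P}(w,0)\Pi_n
\rho_{\chi,\pi}(P,\lambda,f)\bigr\|_1\\
&\le\dim V_\nu(P)\cdot\|\mM_L(P,\lambda)\|_\nu\cdot
(4/\nu)^k\|\Delta^k*f\|_{L^1}.
\end{split}
\]
Integrate over $m-1\le\|\lambda\|<m$ and sum over $m$ and $n$. By
\eqref{1.5} and Proposition \ref{p5.2}, the left side of \eqref{0.1} is at
most
\[
4^k\|\Delta^k*f\|_{L^1}\sum_{m,n\ge1}(m+n)^{c-k},
\]
where $c$ does not depend on $k$. The series converges for $k>c+2$.
\hfill$\Box$

\end{document}
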